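\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{ass}{Assumption}
\theoremstyle{definition}
\newtheorem{df}{Definition}
\newtheorem{exa}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\ts}{{\theta^{\star}}}
\newcommand{\bW}{\overline W}
\newcommand{\bw}{\overline w}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\gT}{\mathbf{T}}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Robust regression in exponential families in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We observe independent pairs $(W_i,Y_i)$ and estimate the conditional distributions of the responses with a generalized linear model that has $d$ parameters and may be wrong. In squared Hellinger distance, $\rho$-estimators come within a constant factor of the best approximation offered by the model, up to a term $d\log n/n$, but no polynomial-time algorithm is known for them. We construct an estimator that is computed in polynomial time and satisfies the same oracle inequality, up to a logarithmic or squared logarithmic factor, when the design is log-concave or has independent sub-Gaussian coordinates. This holds for every one-parameter exponential family, and more generally for every log-likelihood that is concave in the linear predictor. The true conditional distributions are arbitrary, the design is unknown, and the size of the parameter enters only the running time, through its logarithm. For logit, probit, Gaussian and exponential regression with a log-concave design, the same estimator achieves a constant factor, with a remainder $d^2\log^2n/n$, even when the covariates are contaminated too. The proofs rest on a reweighting of the scores that turns the gradient of the log-likelihood into a valid cutting plane under misspecification.
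\end{abstract}
\maketitle

\section{Introduction}
The difficulty addressed in this paper is already present in the simplest model for counts.

\begin{exa}[Poisson regression]
An insurer knows, for each client, a vector $W_i$ of characteristics and the number $Y_i$ of claims. It models $Y_i$ given $W_i=w$ as Poisson with mean $\exp\ip{\theta}{(1,w)}$, where $\theta\in\R^d$. In reality the counts are slightly overdispersed, the link is only roughly exponential, and some records have been mistyped.
\end{exa}

The maximum likelihood estimator is found by convex optimization, but one mistyped count can ruin it. Baraud and Chen (2020) replaced it by a $\rho$-estimator in the sense of Baraud, Birg\'e and Sart (2017). Let $\ell(\theta)$ be the average squared Hellinger distance between the true conditional distributions and those given by $\theta$. For a linear predictor, their theorem states that in every exponential family, and whatever the truth,
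\begin{equation}\label{eq-rho}
\E\,\ell(\widehat\theta)\le C\Big[\inf_\theta\ell(\theta)+\frac{d\log n}{n}\Big].
\end{equation}
This one inequality covers misspecification, contamination and outliers. Its price is computational. A $\rho$-estimator solves a min-max problem that has no convexity, and the iterative method of Baraud and Chen is a heuristic, which they test with six parameters.

Inequality \eqref{eq-rho} cannot be expected in polynomial time without some condition. In the logit model, letting $|\theta|\to\infty$ turns it into a guarantee for learning halfspaces with adversarial labels. For arbitrary covariates this task is intractable under standard complexity assumptions, even if a polylogarithmic factor is allowed (Daniely, 2016; Tiegel, 2023). We show that a condition on the design alone removes the obstruction. We build one estimator, computable in polynomial time and with no knowledge of the design or of the approximation error, that has the following properties.
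\begin{itemize}
\item For every exponential family and whatever the true conditional distributions, it satisfies \eqref{eq-rho} up to a factor $\kappa$ that depends only on the design (Theorem~\ref{thm-1}).
\item This factor is $O(\log^2n)$ for all log-concave designs and $O(\log n)$ for product sub-Gaussian designs, discrete ones included. It is never more than $O(d)$ (Corollary~\ref{cor-1}).
\item For logit, probit, Gaussian and exponential regression with a log-concave design, the factor is a numerical constant if $d\log n$ is replaced by $d^2\log^2n$. The covariates may then be contaminated as well (Theorem~\ref{thm-2}).
\end{itemize}
The infimum in \eqref{eq-rho} is taken here over parameters of size at most $R$, known to precision $1/R$. The running time is polynomial in $\log R$, and the remainder terms do not depend on $R$.

The method has two ingredients. First, suppose that the terms of the gradient of the log-likelihood are reweighted so that no small group of observations dominates in any direction. Then the reweighted gradient points towards the best parameter unless the current one is already nearly as good (Lemma~\ref{lem-cut}). Second, such weights exist and alter few observations. The large scores may sit on a rare and arbitrary subpopulation, but a subpopulation of a regular design can be degenerate in only logarithmically many directions, and leverage has to be corrected only in those. The ellipsoid method then produces a short list of candidates, among which a $\rho$-estimator chooses.

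There are few computational results on Hellinger-robust estimators. Sart (2016) treats smooth parametric models of low dimension, Khribch and Alquier (2026) study variational approximations of $\rho$-posteriors, and Compton and Li (2026) give fast algorithms for certain density estimation problems. For generalized linear models, polynomial-time robust estimators were proposed by Prasad {\em et al.}\ (2020), Jambulapati {\em et al.}\ (2021) and Awasthi {\em et al.}\ (2022). These works concern data of which a small fraction is corrupted, and need curvature conditions or, for the Poisson and binomial families, a parameter of bounded norm. In that regime the last one has a better dependence on the contamination rate than \eqref{eq-rho} provides. None of them gives an oracle inequality of the type \eqref{eq-rho}.

More is known for halfspaces, the noiseless limit of binary regression. Under log-concave designs a constant factor was obtained by Awasthi, Balcan and Long (2017) without an intercept, and by Zheng (2026) with one; see also Diakonikolas, Kane and Ma (2026). On the discrete cube, Chandrasekaran {\em et al.}\ (2025) obtain a small power of the optimal error.

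Several of our tools have precedents. Reducing the weight of high-leverage points goes back to bounded-influence regression (Krasker and Welsch, 1982), and our first weighting rule is related to those of Dunagan and Vempala (2004) and Cohen {\em et al.}\ (2015). Reweighted gradients serve as cutting planes in Chen {\em et al.}\ (2020). Our second rule is a version of the filter of Diakonikolas {\em et al.}\ (2019), and its analysis borrows a Gaussian rounding argument from Depersin and Lecu\'e (2022) and Hopkins, Li and Zhang (2020).

Section~\ref{sec-set} describes the setting, and Section~\ref{sec-main} contains the estimator and the two theorems. Section~\ref{sec-des} applies the first theorem to classical designs. The weights are constructed in Section~\ref{sec-w}. Section~\ref{sec-dev} gives the deviation inequality that we use throughout, and Section~\ref{sec-proofs} contains the remaining proofs.

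\section{The statistical setting}\label{sec-set}
Let $n,d\ge2$. We observe $2n$ independent pairs $X_i=(W_i,Y_i)\in\R^{d-1}\times\cY$ with arbitrary distributions $P_i^\star$. We write $\bw=(1,w)\in\R^d$. The model says that $Y_i$ given $W_i=w$ has distribution $Q_{\ip{\theta}{\bw}}$, where the $Q_\eta$, $\eta\in\R$, have jointly measurable densities $q_\eta(y)$.

\begin{ass}\label{A1}
For every $y\in\cY$, the function $\eta\mapsto q_\eta(y)\in[0,\infty)$ is log-concave.
\end{ass}

If the family is defined only on an interval $I$, we put $q_\eta=0$ on $\cY$ for $\eta\notin I$, and let $Q_\eta$ be the point mass at an extra response that is never observed. Assumption~\ref{A1} provides a \emph{score} $s(\eta,y)\in[-\infty,\infty]$, nonincreasing in $\eta$, such that
\begin{equation}\label{eq-score}
\log\frac{q_{\eta'}(y)}{q_\eta(y)}\le s(\eta,y)(\eta'-\eta)\quad\text{whenever }\eta'\ne\eta\text{ and }q_{\eta'}(y)>0.
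\end{equation}
It is a supergradient of the log-likelihood on the support, $+\infty$ to the left of the support and $-\infty$ to its right.

Let $\mu$ be any probability on $\R^{d-1}$. It is used only in the analysis. Denote by $P_\theta$ the distribution of $(W,Y)$ when $W\sim\mu$ and $Y$ follows the model, and write $q_\theta(w,y)=q_{\ip{\theta}{\bw}}(y)$. With $h^2(P,P')=\frac12\int(\sqrt{dP}-\sqrt{dP'})^2$, our loss is
\[
\ell(\theta)=\frac1{2n}\sum_{i=1}^{2n}h^2(P_i^\star,P_\theta).
\]
When the $W_i$ have distribution $\mu$, this is the loss of Baraud and Chen divided by the sample size. Otherwise it also accounts for the corruption of the covariates. For instance, if $P_i^\star=(1-\alpha_i)P_\theta+\alpha_iR_i$ with arbitrary $R_i$, then $\ell(\theta)$ is at most the average of the $\alpha_i$.

We fix $R$ with $2\le R\le\exp(n^d)$ and measure the approximation error by
\[
\eps_R=\inf_{|\theta|_\infty\le R}\ \sup_{|\theta'-\theta|_\infty\le1/R}\ell(\theta').
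\]
The inner supremum reflects the finite precision of a computation. We have $\eps_R\le\ell(\theta)+o(1)$ for large $R$ at any point $\theta$ where $\ell$ is continuous. If $h^2(Q_\eta,Q_{\eta'})\le c|\eta-\eta'|$, as in the logit, probit and Gaussian models, then
\[
\eps_R\le2\inf_{|\theta|_\infty\le R}\ell(\theta)+\frac{2c}{R}\int|\bw|_1\,d\mu(w).
\]

Running times count operations on real numbers. Square roots, eigendecompositions of symmetric matrices and evaluations of $q$ and $s$ count as elementary operations. The letters $C,c$ denote positive numerical constants that may change from line to line, $|\cdot|$ is the Euclidean norm and $\|\cdot\|_F$ the Frobenius norm.

\subsection{Examples}
\begin{exa}[Exponential families]
Every density $q_\eta(y)=e^{S(y)\eta-A(\eta)}$ satisfies Assumption~\ref{A1}, since $A$ is convex. So do the Poisson and exponential models whose mean, respectively rate, is $\log(1+e^\eta)$. These are the models simulated by Baraud and Chen.
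\end{exa}
\begin{exa}[Translation families]\label{exa-loc}
One may take $q_\eta(y)=q_0(y-\eta)$ for any log-concave density $q_0$, smooth or not. This includes Gaussian regression. It also includes exponential regression with the logarithmic link, after the logarithm of the response is taken; there $s(\eta,y)=e^{y-\eta}-1$.
\end{exa}
\begin{exa}[Binary regression]\label{exa-bin}
The logit and probit models satisfy Assumption~\ref{A1}. So does the halfspace model, $q_\eta(1)=\1_{\eta\ge0}$ and $q_\eta(-1)=\1_{\eta<0}$.
\end{exa}

\section{The main results}\label{sec-main}
\subsection{The estimation procedure}
The first half of the sample produces candidates and the second half selects one of them. Set
\[
N=\lceil8d^2\log(Rd)\rceil,\qquad\Gamma=16nNR,
\]
and let $s_i(\theta)$ be the score $s(\ip{\theta}{\bW_i},Y_i)$ clipped to $[-\Gamma,\Gamma]$. A \emph{weighting rule} associates to $\theta$ some weights $\omega_1,\dots,\omega_n\in[0,1]$, and hence a vector
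\[
g(\theta)=\sum_{i=1}^n\omega_is_i(\theta)\bW_i .
\]
Section~\ref{sec-w} defines two rules, A and B, each depending on two integers $\beta,\kappa$.

A \emph{run} starts from the ball of center $0$ and radius $2R\sqrt d$, and repeats the following step $N$ times. Let $\theta$ be the center of the current ellipsoid.
\begin{enumerate}
\item If $|\theta_j|>2R$ for some $j$, put $g=-\mathrm{sign}(\theta_j)e_j$, where $(e_j)$ is the canonical basis. Otherwise record $\theta$ and put $g=g(\theta)$. End the run if the rule fails or if $g=0$.
\item Replace the ellipsoid by the smallest one that contains its intersection with $\{\theta':\ip{g}{\theta'-\theta}\ge0\}$.
\end{enumerate}
The second operation is explicit and multiplies the volume by at most $e^{-1/(2d+2)}$ (Gr\"otschel, Lov\'asz and Schrijver, 1988, Chapter~3).

We perform one run for each rule and each pair $\beta,\kappa\le n$ of powers of two. Let $\Theta$ be the set of all recorded points. With the convention $0/0=0$, put
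\[
\psi_{\theta,\theta'}=\frac{\sqrt{q_{\theta'}}-\sqrt{q_\theta}}{\sqrt{q_{\theta'}}+\sqrt{q_\theta}},\qquad\gT(\theta,\theta')=\sum_{i=n+1}^{2n}\psi_{\theta,\theta'}(X_i).
\]
Our estimator $\widehat\theta$ minimizes $\max_{\theta'\in\Theta}\gT(\theta,\theta')$ over $\theta\in\Theta$. It is thus a $\rho$-estimator on the finite set $\Theta$.

\subsection{The condition on the design and the performance of $\widehat\theta$}
Let $\widehat\Sigma=n^{-1}\sum_{i\le n}\bW_i\bW_i^\top$ and $x_i=\widehat\Sigma^{-1/2}\bW_i$, with the pseudo-inverse if necessary. Let $\Pi_E$ be the orthogonal projection onto $E$.

\begin{df}
The design $W_1,\dots,W_n$ is \emph{$(\beta,\kappa)$-regular} if $\kappa>d$, or if the two following conditions hold.
\begin{itemize}
\item[(R1)] $\sum_{i\in B}\ip{v}{x_i}^2\le\kappa\beta|v|^2$ for all $v\in\R^d$ and all sets $B$ of at most $\beta$ indices.
\item[(R2)] For every subspace $E$ of dimension $\kappa$, at most $\kappa\beta$ indices satisfy $|\Pi_Ex_i|^2<\kappa/8$.
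\end{itemize}
\end{df}
The definition is affine invariant. It involves neither the responses nor the family $(Q_\eta)$, and it does not require one-dimensional projections to have densities.

\begin{thm}\label{thm-1}
Under Assumption~\ref{A1}, the estimator $\widehat\theta$ is computed in a number of operations that is polynomial in $n$, $d$, $\log R$ and $\log\max_i|\bW_i|_1$. There are numerical constants $C_0,C$ such that, whatever $\xi>0$, $\mu$ and the $P_i^\star$, the following holds with probability at least $1-3e^{-\xi}$. If the design is $(\beta,\kappa)$-regular for powers of two $\beta$ and $\kappa$ with $\beta\ge C_0(n\eps_R+d\log n+\xi)$, then
\[
\ell(\widehat\theta)\le C\,\frac{\kappa\beta}{n}.
\]
\end{thm}
For the smallest admissible $\beta$, this is the bound \eqref{eq-rho} multiplied by $\kappa$. The constants do not depend on the family $(Q_\eta)$.

\subsection{From a logarithmic to a constant factor}
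\begin{ass}\label{A2}
For every $y$ and every $\Gamma>0$, the positive and negative parts of the score clipped to $[-\Gamma,\Gamma]$ are log-concave functions of $\eta$. Moreover, either $\cY$ is finite, and we put $k=|\cY|$, or $q_\eta(y)=q_0(y-\eta)$ is a Lebesgue density on $\R$ with $s(\eta,y)=s(0,y-\eta)$, and we put $k=1$.
\end{ass}
This holds for the Gaussian and exponential models of Example~\ref{exa-loc} and for the three models of Example~\ref{exa-bin}. For the probit model it follows from $(\log\Phi)''\ge-1$, where $\Phi$ is the Gaussian distribution function.

\begin{thm}\label{thm-2}
Under Assumptions~\ref{A1} and~\ref{A2}, let $\mu$ have a log-concave density. Whatever $\xi>0$ and the $P_i^\star$, with probability at least $1-4e^{-\xi}$,
\[
\ell(\widehat\theta)\le Ck\Big[\eps_R+\frac{d^2\log^2n+\xi}{n}\Big].
\]
\end{thm}
Here the $W_i$ need not have distribution $\mu$. In logit regression, for example, a small fraction of the pairs may be placed arbitrarily far away, and neither the mean nor the covariance of $\mu$ has to be known.

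We do not obtain \eqref{eq-rho} with no loss at all. Whether a constant factor and the remainder $d\log n/n$ can be achieved together in polynomial time remains open, as does a constant factor for the Poisson family. Our numerical constants are large, and we make no claim about practical performance.

\section{Risk bounds for classical designs}\label{sec-des}
\begin{prop}\label{prop-reg}
Let $W_1,\dots,W_n$ be i.i.d.\ with distribution $\mu$, in one of the following cases.
\begin{itemize}
\item[(i)] $\mu$ has a log-concave density. Put $a=2$.
\item[(ii)] $\mu$ is an invertible affine image of a vector of independent centered variables $Z_j$ with $\E Z_j^2=1$ and $\E\exp(Z_j^2/\varrho^2)\le2$. Put $a=1$.
\end{itemize}
There is a constant $C_1$, numerical in case (i) and depending only on $\varrho$ in case (ii), with the following property. If the integers $\beta,\kappa$ satisfy $C_1d\log n\le\beta\le n/C_1$ and $\kappa\ge C_1\log^a(n/\beta)$, then the design is $(\beta,\kappa)$-regular with probability at least $1-C_1d/n$.
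\end{prop}

Apply Theorem~\ref{thm-1} with $\xi=\log n$ and the smallest admissible $\beta$ and $\kappa$. Since $\ell\le1$, we obtain the following bounds.

\begin{cor}\label{cor-1}
Let the $W_i$ be i.i.d.\ with distribution $\mu$, and let the conditional distributions of the $Y_i$ be arbitrary. Put $\alpha=\eps_R+d\log n/n$. Under Assumption~\ref{A1},
\[
\E\,\ell(\widehat\theta)\le
\begin{cases}
C\,\alpha\log^2(2+1/\alpha)&\text{in case (i)},\\
C(\varrho)\,\alpha\log(2+1/\alpha)&\text{in case (ii)},\\
C\,d\,\alpha&\text{for any }\mu.
\end{cases}
\]
\end{cor}
The first two bounds are optimal up to logarithmic factors. Indeed, no estimator with values in the model has a loss below $\inf\ell$, and $d/n$ is the minimax rate in Gaussian linear regression.

In the halfspace model, $\ell$ lies between the misclassification probability and half of it. On the discrete cube every halfspace has a representation with integer coefficients of size $d^{O(d)}$ that does not vanish on the cube. For $R=d^{O(d)}$, the quantity $\eps_R$ is therefore at most the optimal error $\mathrm{opt}$. With enough data the error of $\widehat\theta$ is then $O(\mathrm{opt}\log(1/\mathrm{opt}))$. The bound of Chandrasekaran {\em et al.}\ (2025) is $O(\mathrm{opt}^{1/25})$, though their method also tolerates corrupted covariates.

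\section{Calculation of the weights}\label{sec-w}
Fix $\theta$ and write $s_i=s_i(\theta)$. In this section the indices range over $\{1,\dots,n\}$.

\begin{df}
The weights $\omega_i\in[0,1]$ form a \emph{$(\beta,\gamma)$-damping} if $\sum_i(1-\omega_i)\le\gamma$ and if, for all $|v|_\infty\le4R$, the numbers $b_i=\omega_is_i\ip{v}{\bW_i}$ satisfy
\begin{equation}\label{eq-damp}
\sum_{i\in B}b_i^2\le\frac12\sum_{i=1}^nb_i^2+1\quad\text{whenever }|B|\le\beta.
\end{equation}
\end{df}

Put $m=512\kappa\beta$. Both rules set $\omega_i=1$ when $s_i=0$, and divide the other indices into groups. Rule A uses a single group. Rule B groups the indices by the sign of $s_i$, and also by the value of $Y_i$ when $\cY$ is finite.

On a group $G$ with $|G|\le m$ we set $\omega_i=0$. If $|G|>m$, we find $r>0$ such that
\[
t_i=\Big(1\wedge\frac{|s_i|}{r}\Big)\1_{i\in G}\quad\text{satisfy}\quad\sum_it_i^2=m.
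\]
We then compute numbers $\pi_i\in[0,1]$ as described below, and put $\omega_i=\sqrt{\pi_i}\,(1\wedge r/|s_i|)$ for $i\in G$. We have $r\le\Gamma\sqrt n$, and at most $m$ indices of $G$ satisfy $|s_i|>r$. Hence
\begin{equation}\label{eq-trunc}
|\omega_is_i|=r\sqrt{\pi_i}\,t_i\ \text{ on }G,\qquad\sum_{i\in G}(1-\omega_i)\le m+\sum_{i\in G}(1-\pi_i).
\end{equation}

\subsection{Rule A}
Let $\lambda=32\kappa\beta$ if $\kappa\le d$, and $\lambda=4n$ otherwise. Let $\tau=1/(32\beta)$ and $\varsigma=(16n\Gamma^2R^2\max_i|\bW_i|_1^2)^{-1}$. Define
\[
\varphi(x)=\Big(\log\frac x\lambda+1-\frac x\lambda\Big)\1_{x\le\lambda},\quad\text{so that}\quad\varphi'(x)=\Big(\frac1x-\frac1\lambda\Big)_+.
\]
For given $\pi$, put
\[
S=\varsigma I+\sum_i\pi_it_i^2x_ix_i^\top,\qquad\tau_i=\pi_it_i^2\,x_i^\top\varphi'(S)\,x_i.
\]
Thus $\tau_i$ is a leverage in which only the eigenvalues of $S$ below $\lambda$ count. Start from $\pi_i=1$ for all $i$, and repeat the following step.
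\begin{enumerate}
\item If some $i$ has $\pi_i<1$ and $\tau_i<\tau/2$, double this $\pi_i$.
\item Otherwise, if some $i$ has $\tau_i>4\tau$, halve this $\pi_i$.
\item Otherwise stop.
\end{enumerate}

\begin{prop}\label{prop-A}
Rule A stops after at most $64\beta d\log(\lambda/\varsigma)$ updates. If the design is $(\beta,\kappa)$-regular, it returns a $(\beta,2m)$-damping at every $\theta$.
\end{prop}

\subsection{Rule B}
Start from $\pi_i=1$ for all $i$, and repeat the following step.
\begin{enumerate}
\item Put $S=m^{-1}\sum_i\pi_it_i^2\bW_i\bW_i^\top$. The rule fails if $S$ is singular.
\item For a symmetric matrix $A$, let $c_A$ be the mean of the $\bW_i^\top A\bW_i$ with weights $\pi_it_i^2$, and let $\tau_i=t_i^2(\bW_i^\top A\bW_i-c_A)^2$. Choose $A$ to maximize $V=\sum_i\pi_i\tau_i$ subject to $\|S^{1/2}AS^{1/2}\|_F=1$. This is an eigenvalue problem.
\item If $V\le\kappa m$, stop. Otherwise multiply each nonzero $\pi_i$ by $1-\tau_i/\max\{\tau_j:\pi_j>0\}$.
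\end{enumerate}
Each update sets a new $\pi_i$ to zero, so there are at most $n$ updates.

\begin{prop}\label{prop-B}
Let $\Delta'=n\eps_R+d^2\log^2n+\xi$. There are numerical constants $\kappa_0,C_2$ such that, under the assumptions of Theorem~\ref{thm-2}, the following holds with probability at least $1-e^{-\xi}$. For $\kappa\ge\kappa_0$ and $\beta\ge C_2\Delta'$, rule B returns a $(\beta,4km)$-damping at every $\theta$.
\end{prop}

\section{A deviation inequality under misspecification}\label{sec-dev}
The next lemma combines a classical symmetrization with a change of measure. The classes to which we apply it depend measurably on finitely many real parameters, so no measurability problem arises.

\begin{lem}\label{lem-dev}
Let $\mathcal G$ be a class of functions with values in $[-1,1]$ that has at most $\mathcal N$ distinct restrictions to any $2n$ points of $\R^{d-1}\times\cY$. Let $P$ be a probability and $u=\sum_{i\le n}h^2(P_i^\star,P)+\log(8\mathcal N)+\xi$. With probability at least $1-e^{-\xi}$, for all $g\in\mathcal G$,
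\[
\Big|\sum_{i=1}^ng(X_i)-nPg\Big|\le C\big(\sqrt{u\,nPg^2}+u\big).
\]
In particular, if $g\ge0$, then $\frac12nPg-Cu\le\sum_{i\le n}g(X_i)\le2nPg+Cu$.
\end{lem}

\begin{proof}
Put $M=\sum_i\E g(X_i)$, $V=\sum_i\E g^2(X_i)$ and $\widehat V=\sum_ig^2(X_i)$. Let $(X_i')$ be an independent copy of the sample. For fixed $g$, with probability at least $1/2$ we have both $|\sum_ig(X_i')-M|\le2\sqrt V$ and $\sum_ig^2(X_i')\le4V$. Suppose that some $g$ violates
\begin{equation}\label{eq-sym}
\Big|\sum_ig(X_i)-M\Big|\le t\big(2\widehat V+8V\big)^{1/2}+2\sqrt V.
\end{equation}
Then, with conditional probability at least $1/2$, the differences $D_i=g(X_i)-g(X_i')$ satisfy $|\sum_iD_i|>t(\sum_iD_i^2)^{1/2}$. Exchange $X_i$ and $X_i'$ at random and apply Hoeffding's inequality to each restriction. This shows that \eqref{eq-sym} fails for some $g$ with probability at most $4\mathcal Ne^{-t^2/2}$.

Take $t^2=2\log(8\mathcal N)+2\xi$ and apply \eqref{eq-sym} to all the $g$ and all the $g^2$. The inequality for $g^2$ gives $\widehat V\le C(V+t^2)$. The one for $g$ then gives $|\sum_ig(X_i)-M|\le C(t\sqrt V+t^2)$.

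Finally let $h_i=h(P_i^\star,P)$. Since $dP_i^\star\le2dP+2(\sqrt{dP_i^\star}-\sqrt{dP})^2$, we have $P_i^\star g^2\le2Pg^2+4h_i^2$. By the Cauchy--Schwarz inequality, $|P_i^\star g-Pg|\le2h_i(3Pg^2+4h_i^2)^{1/2}$. We sum these two bounds over $i$, using Cauchy--Schwarz once more.
\end{proof}

To bound $\mathcal N$ we use the following fact (Warren, 1968; Pollack and Roy, 1993): $M$ polynomials of degree at most two in $p$ variables take at most $(CM)^p$ sign patterns, zeros included.

\section{Proofs}\label{sec-proofs}
Put $\Delta=n\eps_R+d\log n+\xi$. Choose $\overline\theta$ with $|\overline\theta|_\infty\le R$ such that $\ell\le\eps_R+1/n$ on the cube
\[
\cC=\overline\theta+[-1/R,1/R]^d\subset[-2R,2R]^d.
\]
For $\ts\in\cC$ we have $\sum_{i\le2n}h^2(P_i^\star,P_\ts)\le4\Delta$ and, by the triangle inequality,
\begin{equation}\label{eq-tri}
\big|\ell(\theta)^{1/2}-h(P_\ts,P_\theta)\big|\le(2\Delta/n)^{1/2}\quad\text{for all }\theta.
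\end{equation}

\subsection{The reweighted gradient is a cutting plane}
Given $\ts\in\cC$, put
\[
H(\theta)=nh^2(P_\ts,P_\theta),\qquad f_\theta=\log(q_\ts/q_\theta),
\]
with $f_\theta=-\infty$ where $q_\ts=0$. Let $J(b)=b^2\wedge|b|$ and $\zeta(b)=b-J(b)/32$. The function $\zeta$ is increasing and $2$-Lipschitz.

\begin{lem}\label{lem-drift}
Let $\ts\in\cC$. With probability at least $1-e^{-\xi}$, for every $\theta\in\R^d$ there is a set $O\subset\{1,\dots,n\}$ with $|O|\le C\Delta$ such that $f_\theta(X_i)>-\infty$ for $i\notin O$ and
\[
\sum_{i\le n,\ i\notin O}\zeta\big(f_\theta(X_i)\wedge4\big)\ge H(\theta)-C\Delta.
\]
\end{lem}
We call $\ts$ \emph{faithful} when this event occurs.

\begin{proof}
Write $P=P_\ts$, $f=f_\theta$ and $H=H(\theta)$. Then
\begin{equation}\label{eq-hell}
nP(1-e^{-f/2})=H,\qquad nP(1-e^{-f/2})^2\le2H.
\end{equation}
Let $\chi$ be $f$ clipped to $[-4,4]$, and let $\widetilde\chi$ be $\chi$ rounded down to a multiple of $1/n$. Let $j_0\le C\log n$ be an integer such that $j_0\ge4$ and $4n<(e^{j_0/2}-1)^2$. We apply Lemma~\ref{lem-dev} to the functions $\zeta(\widetilde\chi)/5$ and $\1_{f<-j}$, for $4\le j\le j_0$ and $\theta\in\R^d$.

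At a point $(w,y)$, the values of these functions depend only on whether $\ip{\theta}{\bw}$ belongs to each of $O(n)$ sets of the form $\{\eta:q_\eta(y)>c\}$. These sets do not depend on $\theta$, and they are intervals by Assumption~\ref{A1}. On $2n$ points the values are therefore determined by the signs of $O(n^2)$ affine functions of $\theta$. Hence $\log\mathcal N\le Cd\log n$ and $u\le C\Delta$.

\emph{The bounded part.} For $|f|\le4$, Taylor's formula gives $f-2(1-e^{-f/2})\ge e^{-2}f^2/4\ge J(f)/32$. Thus $\zeta(\chi)\ge2(1-e^{-f/2})$, and this inequality is immediate for $|f|>4$. Also $|\chi|\le C|1-e^{-f/2}|$. By \eqref{eq-hell}, $nP\zeta(\widetilde\chi)\ge2H-2$ and $nP\zeta(\widetilde\chi)^2\le C(H+1)$. Consequently,
\[
\sum_{i\le n}\zeta(\chi(X_i))\ge\sum_{i\le n}\zeta(\widetilde\chi(X_i))\ge\tfrac32H-C\Delta.
\]

\emph{The lower tail.} By \eqref{eq-hell}, $nP(f<-j)\le2H(e^{j/2}-1)^{-2}$. So for $4\le j\le j_0$ at most $4H(e^{j/2}-1)^{-2}+C'\Delta$ indices satisfy $f(X_i)<-j$. Let $O$ consist of the $\lceil C'\Delta\rceil\wedge n$ indices with the smallest $f(X_i)$. Outside $O$, at most $4H(e^{j/2}-1)^{-2}$ indices satisfy $f(X_i)<-j$. For $j=j_0$ there are none, because $H\le n$. Since
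\[
\zeta(f\wedge4)\ge\zeta(\chi)-2\sum_{j\ge4}\1_{f<-j}\quad\text{and}\quad\sum_{j\ge4}(e^{j/2}-1)^{-2}<\frac1{16},
\]
the sum in the statement is at least $\frac32H-C\Delta-4|O|-H/2$.
\end{proof}

\begin{lem}\label{lem-cut}
Let $\ts\in\cC$ be faithful and $|\theta|_\infty\le2R$. Assume that the numbers $z_i=\ip{\ts-\theta}{\bW_i}$ satisfy $|z_i|\ge4/\Gamma$ for all $i\le n$. If the weights at $\theta$ form a $(\beta,\gamma)$-damping with $\beta\ge C_0\Delta$, and $C_0$ is large enough, then
\[
\ip{g(\theta)}{\ts-\theta}\ge H(\theta)-2\beta-8\gamma.
\]
\end{lem}

\begin{proof}
Let $O$ be given by Lemma~\ref{lem-drift}. We choose $C_0$ so that $\beta\ge8$, $|O|\le\beta/192^2$ and the term $C\Delta$ in that lemma is at most $\beta$. Put $f_i=f_\theta(X_i)$ and $b_i=\omega_is_iz_i$, so that $\ip{g(\theta)}{\ts-\theta}=\sum_ib_i$.

For $i\notin O$ we have $s_iz_i\ge f_i\wedge4$. If the score was not clipped, this follows from \eqref{eq-score}. If it was clipped and $s_iz_i<0$, clipping only increased the product. If it was clipped and $s_iz_i>0$, the product is at least $4$. It follows that $b_i\ge(f_i\wedge4)-4(1-\omega_i)$. Applying $\zeta$ and summing, we get
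\begin{equation}\label{eq-signal}
\sum_{i\notin O}b_i\ge\frac1{32}\sum_{i\notin O}J(b_i)+H(\theta)-\beta-8\gamma.
\end{equation}

Let $\sigma^2=\sum_ib_i^2$. Then $\sum_{i\in O}|b_i|\le\sigma\sqrt{|O|}\le\sigma\sqrt\beta/192$. If $\sigma^2\le\beta$, this is at most $\beta$, and the result follows.

Suppose that $\sigma^2>\beta$. Let $B$ be the union of $O$ and of the $\lfloor\beta/2\rfloor$ indices with the largest $|b_i|$. Since $|B|\le\beta$, \eqref{eq-damp} gives $\sum_{i\notin B}b_i^2\ge\sigma^2/2-1\ge\sigma^2/4$. For $i\notin B$ we have $1\vee|b_i|\le\sigma\sqrt{2/\beta}$. As $J(b)=b^2/(1\vee|b|)$,
\[
\frac1{32}\sum_{i\notin O}J(b_i)\ge\frac{\sigma\sqrt\beta}{128\sqrt2}\ge\sum_{i\in O}|b_i|,
\]
and we conclude by \eqref{eq-signal}.
\end{proof}

\subsection{Proof of Theorems~\ref{thm-1} and~\ref{thm-2}}
The running time follows from Proposition~\ref{prop-A} and the description of the procedure.

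\emph{The search.} By Lemma~\ref{lem-drift}, Fubini's theorem and Markov's inequality, with probability at least $1-2e^{-\xi}$ the faithful points fill at least half of the volume of $\cC$. We work on this event. Consider a run whose rule returns a $(\beta,\gamma)$-damping at every recorded point, with $\beta\ge C_0\Delta$.

Fix a recorded $\theta$ and an index $i\le n$. The first coordinate of $\bW_i$ is $1$, so the $\ts\in\cC$ with $|\ip{\ts-\theta}{\bW_i}|<4/\Gamma$ fill a fraction at most $4R/\Gamma=1/(4nN)$ of $\cC$. Hence the set $\cC'$ of points $\ts$ to which Lemma~\ref{lem-cut} applies at every recorded $\theta$ has volume at least $(2/R)^d/4$.

Suppose that $nh^2(P_\ts,P_\theta)>2\beta+8\gamma$ for all $\ts\in\cC'$ and all recorded $\theta$. By Lemma~\ref{lem-cut}, the run never ends early and all its ellipsoids contain $\cC'$. The initial ball has volume at most $(4R\sqrt d)^d$. Therefore
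\[
\frac N{2d+2}\le\log4+d\log(2R^2\sqrt d)\le(2d+1)\log(Rd),
\]
which contradicts the choice of $N$. By \eqref{eq-tri}, we conclude that
\begin{equation}\label{eq-list}
\min_{\theta\in\Theta}\ell(\theta)\le C(\beta+\gamma)/n.
\end{equation}

\emph{The selection.} Now take $\ts=\overline\theta$ in the definition of $H$. Proposition~3 of Baraud and Birg\'e (2018) states that, for any probability $P$,
\begin{align*}
P\psi_{\theta,\theta'}&\le4h^2(P,P_\theta)-\tfrac38h^2(P,P_{\theta'}),\\
P\psi_{\theta,\theta'}^2&\le3\sqrt2\,\big[h^2(P,P_\theta)+h^2(P,P_{\theta'})\big].
\end{align*}
Since $|\Theta|\le CN\log^2n$ and $\log R\le n^d$, we have $\log|\Theta|\le Cd\log n$. Conditionally on the first half of the sample, apply Lemma~\ref{lem-dev} to the second half with $P=P_{\overline\theta}$. With probability at least $1-e^{-\xi}$,
\[
\gT(\theta,\theta')\le5H(\theta)-\tfrac14H(\theta')+C\Delta\quad\text{for all }\theta,\theta'\in\Theta.
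\]
For any $\theta\in\Theta$, the antisymmetry of $\gT$ and the definition of $\widehat\theta$ give
\[
\tfrac14H(\widehat\theta)-5H(\theta)-C\Delta\le\gT(\widehat\theta,\theta)\le\max_{\theta'\in\Theta}\gT(\theta,\theta')\le5H(\theta)+C\Delta.
\]
By \eqref{eq-tri} and \eqref{eq-list}, $\ell(\widehat\theta)\le C(\beta+\gamma)/n$.

Theorem~\ref{thm-1} follows from Proposition~\ref{prop-A}, with $\gamma=2m$. Theorem~\ref{thm-2} follows from Proposition~\ref{prop-B}, with $\gamma=4km$ and the smallest powers of two $\kappa\ge\kappa_0$ and $\beta\ge C_0\Delta\vee C_2\Delta'$. In both cases the bound is trivial if $\beta$ or $\kappa$ exceeds $n$.\qed

\subsection{Proof of Proposition~\ref{prop-A}}
If the group has at most $m$ elements, all the $b_i$ vanish and there is nothing to prove. We assume the contrary.

\emph{Termination.} Consider the potential
\[
\Psi=\tr\varphi(S)+\tau\sum_i\log_2(1/\pi_i).
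\]
Since $\varphi$ is concave and continuously differentiable, $\tr\varphi(S+D)\le\tr\varphi(S)+\tr(\varphi'(S)D)$ whenever $S$ and $S+D$ are positive definite. Doubling $\pi_i$ therefore changes $\Psi$ by at most $\tau_i-\tau<-\tau/2$. Halving it changes $\Psi$ by at most $-\tau_i/2+\tau<-\tau$. Initially $\Psi\le0$, and $\Psi\ge-d\log(\lambda/\varsigma)$ at all times. This gives the bound on the number of updates.

\emph{Few weights are changed.} Let $U=\{i:\pi_i<1\}$. We show by induction that $|U|\le m/4$ at all times. Assume this for the current $\pi$. Then fewer than $\kappa$ eigenvalues of $S$ are below $\lambda$. This is clear if $\kappa>d$. Otherwise, if $\kappa$ such eigenvalues existed, the span $E$ of corresponding eigenvectors would satisfy, by (R2) and $t_i\le1$,
\[
\kappa\lambda>\sum_i\pi_it_i^2|\Pi_Ex_i|^2\ge\frac\kappa8\Big(m-\frac m4-\kappa\beta\Big)\ge\frac{\kappa m}{16}=\kappa\lambda,
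\]
which is absurd. Consequently $\sum_i\tau_i\le\tr(S\varphi'(S))\le\kappa$.

A doubling does not enlarge $U$. A halving occurs only when $\tau_i\ge\tau/2$ for all $i\in U$, which forces $|U|\le2\kappa/\tau=64\kappa\beta$. After it, $|U|\le64\kappa\beta+1\le m/4$. This completes the induction, and \eqref{eq-trunc} gives $\sum_i(1-\omega_i)\le2m$.

\emph{No small set dominates.} At the end, $\tau_i\le4\tau$ for all $i$. Given $v$, put $v'=\widehat\Sigma^{1/2}v$, so that $\ip{v}{\bW_i}=\ip{v'}{x_i}$. Write $v'=v_1+v_2$, where $v_2=\Pi v'$ and $\Pi$ is the spectral projection of $S$ on the eigenvalues below $\lambda/2$. Let $|B|\le\beta$.

If $\kappa>d$, then $v_1=0$, because $S\preceq(n+\varsigma)I$. Otherwise (R1) gives
\[
\sum_{i\in B}\pi_it_i^2\ip{v_1}{x_i}^2\le\kappa\beta|v_1|^2\le\tfrac1{16}v_1^\top Sv_1.
\]
Next, $\Pi S^{-1}\preceq2\varphi'(S)$. By the Cauchy--Schwarz inequality,
\[
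\sum_{i\in B}\pi_it_i^2\ip{v_2}{x_i}^2\le\sum_{i\in B}2\tau_i\,v_2^\top Sv_2\le\tfrac14v_2^\top Sv_2.
\]
As $v_1^\top Sv_2=0$, we obtain $\sum_{i\in B}\pi_it_i^2\ip{v'}{x_i}^2\le\frac12v'^\top Sv'$. Multiplying by $r^2$ yields
\[
\sum_{i\in B}b_i^2\le\frac12\sum_ib_i^2+\frac12r^2\varsigma|v'|^2.
\]
For $|v|_\infty\le4R$ we have $|v'|\le4R\max_i|\bW_i|_1$, so $r^2\varsigma|v'|^2\le1$. This proves \eqref{eq-damp}.\qed

\subsection{Proof of Proposition~\ref{prop-B}}
We use two results on log-concave measures.
\begin{itemize}
\item If $Z$ is isotropic and log-concave, then $\mathrm{Var}(Z^\top AZ)\le8\|A\|_F^2$ for every symmetric $A$ (Letwin, 2026, Theorem~1.2). This recent result is used nowhere else in the paper.
\item If $p\ne0$ is a polynomial of degree at most two and $\mu$ has a log-concave density, then $\mu(|p|\le\epsilon\|p\|_{L^2(\mu)})\le C\sqrt\epsilon$ (Carbery and Wright, 2001, Theorem~8).
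\end{itemize}
Let $P=P_{\overline\theta}$. Below, $\Lambda$ is a large numerical constant, and $C_2$ is chosen after $\Lambda$.

\emph{Step 1: a uniform event.} For given $\theta$, $r$ and group, $t_i=t(X_i)$ for a function $t$ with values in $[0,1]$. When $\cY$ is finite, $t^2=\1_{y=y_0}\,a(\ip{\theta}{\bw})$ for some $y_0$. In the translation case, $t^2=a(y-\ip{\theta}{\bw})$. In both cases $a$ is monotone and log-concave by Assumption~\ref{A2}.

Let $\widehat t$ be the maximum of $n^{-5}$ and of $t^2$ rounded up to a power of two. Then $t^2\le\widehat t\le2t^2+n^{-5}$. We apply Lemma~\ref{lem-dev} to all the functions
\[
\widehat t\,\1_{|p|\ge1}\quad\text{and}\quad n^{-1}\big\lceil n\,(\widehat tp^2\wedge1)\big\rceil,
\]
where $p$ is any polynomial in $w$ of degree at most two.

On $2n$ points, $\widehat t$ is determined by the group, the ordering of $2n$ affine functions of $\theta$, and $O(\log n)$ cut positions in this ordering. Given $\widehat t$, the functions above are determined by the signs of $O(n^2)$ affine functions of the coefficients of $p$, of which there are at most $d^2$. Hence $\log\mathcal N\le Cd^2\log^2n$ and $u\le C\Delta'$. We work on the event of Lemma~\ref{lem-dev}, and fix $\theta$ and a group with more than $m$ elements.

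\emph{Step 2: the weighted design.} Let $\mu_t\le\mu$ be the $w$-marginal of the measure $t^2P$, and let $M=nPt^2$. Taking $p=1$ gives $M/4-C\Delta'\le m\le4M+C\Delta'$. Thus $m/8\le M\le8m$ for $C_2$ large.

The measure $\mu_t$ has a log-concave density. In the finite case this density is a product of log-concave functions, and in the translation case we use Pr\'ekopa's theorem. Rule B is affine invariant once the $t_i$ are given. We may therefore assume that $\mu_t$, normalized to a probability, is isotropic.

For symmetric $A$ put $p_A(w)=\bw^\top A\bw-\tr A$. If $\|A\|_F\le1$, the first result above gives $nP(t^2p_A^2)\le16M$. In particular $\mu(|p_A|\le6)\ge M/(2n)\ge1/n$, and the second result yields $\|p_A\|_{L^2(\mu)}\le Cn^2$. Hence $nP(\widehat tp_A^2)\le32M+C$. Taking $p=p_A/\sqrt\Lambda$, we obtain
\begin{equation}\label{eq-F1}
\sum_i\big(t_i^2p_A(W_i)^2\wedge\Lambda\big)\le64M+C\Lambda\Delta'\le Km\quad\text{for }\|A\|_F\le1,
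\end{equation}
with $K=600$, provided that $C_2$ is large compared with $\Lambda$.

For a unit vector $v$, the variable $\ip{v}{\bw}$ has second moment $1$ and fourth moment at most $17$ under the normalized $\mu_t$. The Paley--Zygmund inequality and Step 1 give, for a numerical constant $c_0>0$,
\begin{equation}\label{eq-F2}
\sum_it_i^2\,\1_{|\ip{v}{\bW_i}|\ge1/2}\ge c_0m\quad\text{for }|v|=1.
\end{equation}

\emph{Step 3: reference weights.} Regard $\phi_i=t_i(\bW_i\bW_i^\top-I)$ as a vector of the Euclidean space of symmetric matrices, so that $\ip{\phi_i}{A}=t_ip_A(W_i)$. Let $D$ range over the positive semidefinite operators of trace one on this space. By the minimax theorem,
\[
\min_{\pi^*\in[0,1]^n}\max_D\sum_i\big[\pi_i^*\ip{\phi_i}{D\phi_i}+(1-\pi_i^*)\Lambda\big]=\max_D\sum_i\big(\ip{\phi_i}{D\phi_i}\wedge\Lambda\big).
\]
If $A$ is centered Gaussian with covariance $D$, then $\ip{\phi_i}{A}^2\ge\ip{\phi_i}{D\phi_i}$ with probability at least $1/4$. By \eqref{eq-F1}, the right-hand side is at most $4Km\,\E(1\vee\|A\|_F^2)\le8Km$. With $\delta=8K/\Lambda$, there is thus some $\pi^*$ such that
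\begin{equation}\label{eq-ref}
\sum_i(1-\pi_i^*)\le\delta m,\qquad\sum_i\pi_i^*t_i^2p_A(W_i)^2\le8Km\|A\|_F^2\quad\text{for all }A.
\end{equation}
We choose $\Lambda$ so that $\delta\le(c_0/4)\wedge(1/64)$. We put $K'=8K(8/c_0)^2$ and $\kappa_0=72K'$.

\emph{Step 4: the iterations.} We show that at all times
\begin{equation}\label{eq-inv}
\sum_i\pi_i^*(1-\pi_i)\le\sum_i(1-\pi_i^*)(1-\pi_i).
\end{equation}
This holds initially. When it holds, $\sum_i(1-\pi_i)\le2\delta m$, and \eqref{eq-F2} gives $S\succeq(c_0/8)I$. So the rule does not fail, and the chosen matrix satisfies $\|A\|_F\le8/c_0$.

Write $\rho_i=\pi_it_i^2$, $p_i=p_A(W_i)$ and $\overline p=c_A-\tr A$. Then $\sum_i\rho_i(p_i-\overline p)=0$ and $\sum_i\pi_i^*\rho_i\ge m/2$. By \eqref{eq-ref} and the Cauchy--Schwarz inequality,
\[
\frac m2|\overline p|\le\Big|\sum_i\pi_i^*\rho_ip_i\Big|+\Big|\sum_i(1-\pi_i^*)\rho_i(p_i-\overline p)\Big|\le m\sqrt{K'}+\sqrt{\delta mV}.
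\]
If an update takes place, then $V>\kappa m\ge72K'm$, and so
\[
\sum_i\pi_i^*\pi_i\tau_i\le2K'm+2m\overline p^2\le18K'm+16\delta V\le V/2.
\]
The update decreases each $\pi_i$ in proportion to $\pi_i\tau_i$. It therefore preserves \eqref{eq-inv}.

\emph{Step 5: conclusion.} When the rule stops, take $v$ with $v^\top Sv=1$, and use the matrix $vv^\top$. We have $\sum_i\rho_i\ip{v}{\bW_i}^2=m$ and $\sum_i\rho_i\ge m/2$. Hence $\sum_i\rho_i\ip{v}{\bW_i}^4\le(\kappa+2)m$. For $|B|\le\beta$, it follows that
\[
\sum_{i\in B}\rho_i\ip{v}{\bW_i}^2\le\sqrt{\beta(\kappa+2)m}\le\frac12\sum_i\rho_i\ip{v}{\bW_i}^2.
\]
This inequality is homogeneous in $v$. Multiplying it by $r^2$ and summing over the groups gives \eqref{eq-damp}. There are at most $2k$ groups, and by \eqref{eq-trunc} each contributes at most $2m$ to $\sum_i(1-\omega_i)$.\qed

\subsection{Proof of Proposition~\ref{prop-reg}}
By affine invariance we may assume that $\mu$ is isotropic, and we may assume that $\kappa\le d$. We first establish three facts. The first two hold with probability at least $1-Cd/n$, and in case (ii) the constants depend on $\varrho$.
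\begin{itemize}
\item[(a)] $\frac12I\preceq\widehat\Sigma\preceq2I$.
\item[(b)] $\sum_{i\in B}\ip{v}{W_i}^2\le C\beta\log^a(n/\beta)$ for all unit $v$ and all $|B|\le\beta$.
\item[(c)] $\mu(|\Pi_Fw|^2<(\kappa-1)/2)\le\beta/n$ for every subspace $F\subset\R^{d-1}$ of dimension $\kappa-1$.
\end{itemize}
For (a), note that $|n^{-1}\sum_iW_i|\le1/4$ except with probability $16d/n$. It is then enough that $n^{-1}\sum_iW_iW_i^\top$ be within $1/4$ of the identity in operator norm.

In case (i) we use Theorems~4.1 and~3.6 of Adamczak {\em et al.}\ (2010). For $n$ i.i.d.\ isotropic log-concave vectors $Z_i\in\R^p$, they state that each of the following holds with probability at least $1-e^{-c\sqrt p}$. If $n\ge Cp$, then $\|n^{-1}\sum_iZ_iZ_i^\top-I\|\le1/4$. If $n\le e^{\sqrt p}$, then for all unit $v$ and all $|B|\le\beta$,
\[
\Big(\sum_{i\in B}\ip{v}{Z_i}^2\Big)^{1/2}\le C\big(\sqrt p+\sqrt\beta\log(2n/\beta)\big).
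\]
We raise the dimension of the $W_i$ to $p$ by appending independent standard Gaussian coordinates. The choice $p=\lfloor n/C\rfloor$ gives (a). The choice $p=\lceil\beta\log^2(n/\beta)\rceil$ gives (b), since $\sqrt p$ is then a large multiple of $\log n$ when $C_1$ is large. Fact (c) follows from Theorem~1.1 of Gu\'edon and Milman (2011), which implies that an isotropic log-concave $Z\in\R^p$ satisfies $|Z|^2\ge p/2$ except with probability $Ce^{-c\sqrt p}$.

In case (ii), the singular values of a $p\times(d-1)$ matrix with independent rows of distribution $\mu$ are within $C(\sqrt d+t)$ of $\sqrt p$, except with probability $2e^{-t^2}$ (Vershynin, 2018, Theorem~4.6.1). Taking $p=n$ and $t^2=\log n$ gives (a). Taking $p=\beta$ and $t^2=2\beta\log(en/\beta)$, with a union bound over $B$, gives (b). The Hanson--Wright inequality (Theorem~6.2.1 there) bounds the probability in (c) by $2e^{-c\kappa}$.

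Condition (R1) follows from (a) and (b). For (R2), apply Lemma~\ref{lem-dev} to the indicators of the events in (c), with $P$ the average of $P_1^\star,\dots,P_n^\star$ projected on the covariates, that is $P=\mu$, and $\xi=\log n$. These events are defined by quadratic polynomials in at most $\kappa d$ variables, so $\log\mathcal N\le C\kappa d\log n$. With probability at least $1-1/n$, for every $F$, at most $2\beta+C\kappa d\log n\le\kappa\beta$ indices satisfy $|\Pi_FW_i|^2<(\kappa-1)/2$.

Now let $E\subset\R^d$ have dimension $\kappa$. The space $E'=\widehat\Sigma^{-1/2}E$ contains $\{0\}\times F$ for some $F$ of dimension $\kappa-1$. By (a),
\[
|\Pi_Ex_i|^2\ge\tfrac12|\Pi_{E'}\bW_i|^2\ge\tfrac12|\Pi_FW_i|^2.
\]
The right-hand side is at least $(\kappa-1)/4\ge\kappa/8$ for all but $\kappa\beta$ indices.\qed

\end{document}
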